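\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\sep}{{\rm sep}}
\newcommand{\cut}{{\rm cut}}

\title{\bf Exact Temperature Thresholds for Entanglement Generation in External Quantum Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For any number of two-level atoms weakly coupled to a common thermal field, in any spatial arrangement, we find the exact temperature below which the Markovian dynamics can create entanglement. Between two groups of atoms the threshold has a closed form and is always detected by partial transposition. Among three or more atoms this is no longer so: there can be a range of temperatures in which the bath generates only bound entanglement. The ratio of the endpoints of this range never exceeds $2$, or $\pi/2$ for a purely dissipative coupling, and both constants are optimal.
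\end{abstract}

\section{Introduction}

Atoms in weak interaction with a quantum field form an open system, whose evolution is described by a semigroup of completely positive maps \cite{BP,Davies}. A field shared by several atoms is a source of noise, but it also correlates them, and the correlations can be quantum \cite{Braun,BFP}. It is natural to ask how cold the field must be for this to happen.

Benatti and Floreanini \cite{BF} considered two atoms of frequency $\omega$ at distance $\ell$, in massless scalar fields at temperature $T=1/\beta$. They found that a suitable product state becomes entangled immediately when
\begin{equation}
R^2+S^2>1\ ,\qquad R=\tanh\frac{\beta\omega}{2}\ ,\qquad S=\frac{\sin\omega\ell}{\omega\ell}\ .
\label{old}
\end{equation}
The short time test behind (\ref{old}) was later shown to be necessary for two qubits, marginal cases apart, and was extended as a sufficient test to larger bipartite systems \cite{BLN}. The field induced exchange coupling was added to (\ref{old}) in \cite{BFM}.

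Conditions that exclude entanglement at all times have come mostly from the simulation of noisy interactions by local measurements and feedback \cite{KT,DT}. Recent results of this kind are a sufficient condition for two multimode systems in white noise \cite{LMC}, and an exact condition for two qubits with Ising coupling and correlated dephasing \cite{LP}. For more than two parties, it is known that a dephasing bath can produce all classes of three-qubit entanglement \cite{EBS}, and that superradiant decay from the fully excited state produces none \cite{Ros,Bas}. We are not aware of a necessary and sufficient condition for three or more atoms that exchange energy with a thermal field.

In the following we obtain such a condition. It has the form (\ref{old}), with $S$ replaced by a matrix norm. It covers any number of atoms, any positions, any division into groups, all separable initial states and all times.

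We shall then see that partial transposition, the tool used in \cite{BF}, gives the exact threshold for two groups of any size, but can fail for three atoms. In a range of temperatures the bath turns a product state into an entangled one, while keeping it separable across every bipartition. Bound entanglement of this type is known in Gibbs states \cite{Fer} and as a stage in the decay of entangled states \cite{Aol}; here it is created from uncorrelated atoms, and nothing stronger can be created. Our main result is the optimal bound on the width of this range. Finally, we compute the threshold of a long chain, and show that it diverges for a large cloud of any fixed density.

\section{Many Atom Master Equation}

We take $N\geq2$ identical atoms at distinct positions $\vec r_j$, with energy eigenstates $|\pm\rangle$, in a bath with $0<T<\infty$. The weak coupling generator is a sum over pairs of atoms, so its coefficients can be read from \cite{BF}. Measuring time in units of $2\pi R/\omega$, it is
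\begin{equation}
{\cal L}[\rho]=-i[H,\rho]+\sum_{j,k=1}^N\Big((1+R)\,\Gamma_{jk}\,{\cal D}^{jk}_-
+(1-R)\,\Gamma_{jk}\,{\cal D}^{jk}_+ +\Lambda_{jk}\,{\cal D}^{jk}_3\Big)[\rho]\ ,
\label{L}
\end{equation}
where
\[
{\cal D}^{jk}_a[\rho]=\sigma_a^{(j)}\rho\,\sigma_a^{(k)\dagger}
-\tfrac12\big\{\sigma_a^{(k)\dagger}\sigma_a^{(j)},\rho\big\}\ ,\qquad
H=\frac{\tilde\omega}{2}\sum_j\sigma_3^{(j)}+R\sum_{j\neq k}J_{jk}\,\sigma_+^{(j)}\sigma_-^{(k)}\ .
\]
The value of $\tilde\omega$ will play no role. For scalar fields, with $\ell_{jk}=|\vec r_j-\vec r_k|$,
\begin{equation}
\Gamma_{jk}=\frac{\sin\omega\ell_{jk}}{\omega\ell_{jk}}
=\int\frac{d\Omega_{\hat k}}{4\pi}\ e^{i\omega\hat k\cdot(\vec r_j-\vec r_k)}\ ,
\label{Gamma}
\end{equation}
which is a positive definite matrix.%
\footnote{A null vector $y$ would make $\sum_j y_je^{i\omega\hat k\cdot\vec r_j}$ vanish on a great circle $\hat k=\hat a\cos\phi+\hat b\sin\phi$, chosen with all $\hat b\cdot\vec r_j$ distinct. The sum would then vanish for large imaginary $\phi$, where one nonzero term dominates the others.}
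The exchange coupling is $J_{jk}=-\cos(\omega\ell_{jk})/\omega\ell_{jk}$ \cite{BFM}. The model of \cite{BF} discards it, and has the collective dephasing $\Lambda_{jk}=R/\beta\omega$. As in that model, we leave out the static $\sigma_3\otimes\sigma_3$ energy shift. Both this shift and $\Lambda$ are absent for the usual dipole coupling, which involves only $\sigma_\pm$.

Unless stated otherwise, we assume only that $\Gamma>0$, $J$ and $\Lambda\geq0$ are real symmetric matrices, with $\Gamma$ and $J$ independent of $T$ and $J_{jj}=0$. It is convenient to set
\begin{equation}
Z=\Gamma+iRJ\ ,\qquad c=\sqrt{1-R^2}\ ,\qquad \theta=\tanh\frac{\beta\omega}{4}\ ,
\label{Z}
\end{equation}
so that $R=2\theta/(1+\theta^2)$ and $c=(1-\theta^2)/(1+\theta^2)$. The generator is the sum of the jump terms $\sigma\rho\,\sigma^\dagger$ and of $G\rho+\rho\,G^\dagger$, where
\begin{equation}
G=G_0-\sum_{j\neq k}\Big(Z_{jk}\,\sigma_+^{(j)}\sigma_-^{(k)}
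+\tfrac12\Lambda_{jk}\,\sigma_3^{(j)}\sigma_3^{(k)}\Big)
\label{G}
\end{equation}
and $G_0$ is a sum of one-atom operators.

\section{Threshold for Entanglement Generation}

Let ${\cal P}$ be a partition of the atoms into groups. A state is ${\cal P}$-separable if it is a mixture of products over the groups. A map is ${\cal P}$-separable if it has Kraus operators that are such products. These maps form a closed convex cone, stable under composition. They preserve ${\cal P}$-separable states, even when each group also holds inert ancillas.

The quantity that replaces $|S|$ in (\ref{old}) is
\begin{equation}
S_{\cal P}=\min_\Delta\big\|\Gamma^{-1/2}(Z-\Delta)\,\Gamma^{-1/2}\big\|\ ,
\label{SP}
\end{equation}
where $\|\cdot\|$ is the operator norm and $\Delta$ runs over the complex matrices that are block diagonal with respect to ${\cal P}$. This is a semidefinite program on $N\times N$ matrices, analogous to the one that decides separability of Gaussian states \cite{WW}.

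\begin{quote}
{\bf (I)} {\it If $R^2+S_{\cal P}^2\leq1$, the map $e^{t{\cal L}}$ is ${\cal P}$-separable for all $t\geq0$. If $R^2+S_{\cal P}^2>1$ and $\Lambda=0$, the product state $|\psi\rangle^{\otimes N}$, with}
\[
|\psi\rangle\propto e^{-\beta\omega/4}\,|+\rangle+|-\rangle\ ,
\]
{\it evolves into a state that is not ${\cal P}$-separable for all small $t>0$. For $\Lambda\neq0$ the same holds for a suitable product state, once each atom is paired with an inert qubit.}
\end{quote}

To prove the first part, note that $S_{\cal P}\leq c$ means that, for some block diagonal $\Delta$,
\begin{equation}
\begin{pmatrix}c\,\Gamma&Z-\Delta\\ (Z-\Delta)^\dagger&c\,\Gamma\end{pmatrix}\geq0\ .
\label{block}
\end{equation}
Hence there is a circular complex Gaussian vector $(\xi,\eta)$ with
\[
\E[\xi_j\bar\xi_k]=\E[\eta_j\bar\eta_k]=\Gamma_{jk}\ ,\qquad
\E[\xi_j\bar\eta_k]=-(Z-\Delta)_{jk}/c\ .
\]
Let $\zeta$ be an independent centred real Gaussian vector of covariance $\Lambda$. In the spirit of the stochastic simulations of \cite{KT,DT}, define
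\[
X_j=\sqrt{1+R}\ \xi_j\,\sigma_-^{(j)}+\sqrt{1-R}\ \bar\eta_j\,\sigma_+^{(j)}+i\zeta_j\,\sigma_3^{(j)}\ ,\qquad
K_t=\bigotimes_{A\in{\cal P}}\Big({\bf 1}+\sqrt t\sum_{j\in A}X_j+t\,G_A\Big)\ ,
\]
where $G_A$ collects the terms of $G$ that act within the group $A$. The sum $\sum_{j,k}\E[X_j\rho X_k^\dagger]$ reproduces the jump terms of (\ref{L}). For $j$ and $k$ in different groups,
\[
\E[X_jX_k]=-Z_{jk}\big(\sigma_+^{(j)}\sigma_-^{(k)}+\sigma_-^{(j)}\sigma_+^{(k)}\big)
-\Lambda_{jk}\,\sigma_3^{(j)}\sigma_3^{(k)}\ ,
\]
and these are exactly the remaining terms of (\ref{G}). Odd moments vanish, so the separable map $\Psi_t[\rho]=\E[K_t\rho K_t^\dagger]$ equals ${\rm id}+t{\cal L}+O(t^2)$. Therefore $e^{t{\cal L}}=\lim_{n\to\infty}(\Psi_{t/n})^n$ is separable.

For the second part we construct a witness. Call a finite family of vectors $z\in\mathbb{C}^N$ {\it admissible} if $Q=\sum_z zz^\top$ has $Q_{jk}=0$ whenever $j,k$ lie in the same group, including $j=k$. There is an admissible family with
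\begin{equation}
\sum_z z^\dagger\Gamma z\leq1\ ,\qquad \re\sum_z z^\dagger Z\bar z=-S_{\cal P}\ .
\label{dual}
\end{equation}
Indeed, (\ref{SP}) is a distance from a subspace. By duality there is a matrix $F$ of trace norm at most one, orthogonal to all $\Gamma^{-1/2}\Delta\Gamma^{-1/2}$, with $\Tr(F^\dagger\Gamma^{-1/2}Z\Gamma^{-1/2})=-S_{\cal P}$. Since $\Gamma$ and $Z$ are symmetric, $F$ can be replaced by $(F+F^\top)/2$. The Takagi factorization \cite{HJ} then gives $F=\sum_f ff^\top$, with $\sum_f|f|^2$ equal to the trace norm. The vectors $z=\Gamma^{-1/2}f$ have the required properties.

Let $|\chi\rangle$ be a unit vector orthogonal to $|\psi\rangle$. Write $|0\rangle=|\psi\rangle^{\otimes N}$, and let $|j\rangle$, $|jk\rangle$ be the states in which $\psi$ is replaced by $\chi$ on the indicated atoms. For any admissible family, put $P=\sum_z zz^\dagger$ and
\begin{equation}
W=\sum_{j,k}P_{jk}\,|j\rangle\langle k|+\sum_{j<k}\Big(Q_{jk}\,|jk\rangle\langle0|+\bar Q_{jk}\,|0\rangle\langle jk|\Big)\ .
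\label{W}
\end{equation}
If $|\phi\rangle$ is a product over the groups, its components along these states obey $\phi_0\phi_{jk}=\phi_j\phi_k$ for $j,k$ in different groups; identities of this kind also underlie the criteria of \cite{GS}. Choosing the phase so that $\phi_0$ is real, we get
\[
\langle\phi|W|\phi\rangle=\sum_z\big(|w_z|^2+\re w_z^2\big)\geq0\ ,\qquad w_z=\sum_j z_j\bar\phi_j\ .
\]
Thus $W$ is nonnegative on ${\cal P}$-separable states, and $\langle0|W|0\rangle=0$.

Now write $|\psi\rangle=\sqrt{p_+}\,|+\rangle+\sqrt{p_-}\,|-\rangle$ and $|\chi\rangle=\sqrt{p_+}\,|-\rangle-\sqrt{p_-}\,|+\rangle$. Then
\[
\langle\chi|\sigma_-|\psi\rangle=p_+\ ,\qquad \langle\chi|\sigma_+|\psi\rangle=-p_-\ ,\qquad
\langle\chi|\sigma_3|\psi\rangle=-2\sqrt{p_+p_-}\ .
\]
The choice $p_+/p_-=e^{-\beta\omega/2}$ gives $(1+R)p_+^2=(1-R)p_-^2=c\,p_+p_-$. In $\dot\rho={\cal L}[\,|0\rangle\langle0|\,]$, only the jumps contribute to the first of the following elements, and only $G$ to the second:
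\[
\langle j|\dot\rho|k\rangle=2p_+p_-\,(c\,\Gamma_{jk}+2\Lambda_{jk})\ ,\qquad
\langle jk|\dot\rho|0\rangle=2p_+p_-\,(Z_{jk}-2\Lambda_{jk})\ .
\]
Writing $z=x+iy$ with $x,y$ real, we find
\begin{equation}
\Tr(W\dot\rho)=2p_+p_-\sum_z\Big(c\,z^\dagger\Gamma z+\re z^\dagger Z\bar z+4\,y^\top\Lambda y\Big)\ .
\label{rate}
\end{equation}
For $\Lambda=0$ and the family (\ref{dual}), this is at most $2p_+p_-(c-S_{\cal P})<0$, as required. For $\Lambda\neq0$, label the states of the inert qubit by $\uparrow,\downarrow$ and use instead
\[
|\psi\rangle=\sqrt{p_+}\,|+\uparrow\rangle+\sqrt{p_-}\,|-\downarrow\rangle\ ,\qquad
|\chi\rangle=\sqrt{p_+}\,|-\uparrow\rangle-\sqrt{p_-}\,|+\downarrow\rangle\ .
\]
The matrix elements of $\sigma_\pm$ are unchanged, while that of $\sigma_3$ vanishes. The last term of (\ref{rate}) disappears, and (I) is proved.

The criterion defines a single critical temperature. As a function of $R$, $S_{\cal P}$ is convex, being a partial minimum of a convex function, and even, by complex conjugation. It is therefore nondecreasing for $R\geq0$. Moreover $S_{\cal P}<1$ at $R=0$, as one sees by taking for $\Delta$ a small multiple of the identity. So there is a finite $T_{\cal P}\geq0$, independent of $\Lambda$, such that $R^2+S_{\cal P}^2>1$ exactly when $T<T_{\cal P}$. The same monotonicity shows that an exchange coupling never lowers $T_{\cal P}$.

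We write $T_\sep$ for the threshold of the partition into single atoms. At or above it, no entanglement of any kind is created from fully separable states.

\section{Entanglement Between Two Groups of Atoms}

For a cut of the atoms into two groups $A$ and $B$, the threshold can be found without any minimization, and no ancillas are needed. In terms of the blocks of $\Gamma$ and $Z$, let
\begin{equation}
\hat S=\big\|\Gamma_{AA}^{-1/2}\,Z_{AB}\,\Gamma_{BB}^{-1/2}\big\|\ .
\label{Shat}
\end{equation}

\begin{quote}
{\bf (II)} {\it For any $J$ and $\Lambda$, one has $T<T_{A|B}$ if and only if $R^2+\hat S^2>1$. In that case the state with $A$ excited and $B$ in the ground state has a nonpositive partial transpose for all small $t>0$.}
\end{quote}

Let $|0\rangle$ now denote this initial state, and $|j\rangle$ the state with atom $j$ flipped. On the span of the $|j\rangle$, the partially transposed density matrix vanishes at $t=0$. By (\ref{L}) and (\ref{G}), its time derivative there is
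\[
\begin{pmatrix}(1+R)\,\Gamma_{AA}&-Z_{AB}\\ -Z_{AB}^\dagger&(1-R)\,\Gamma_{BB}\end{pmatrix}\ .
\]
This has a negative eigenvalue exactly when $\hat S>c$. The state then becomes entangled \cite{Peres}, and $T<T_{A|B}$ by (I). This step is the short time test of \cite{BFP,BLN}.

Conversely, suppose $\hat S\leq c$; we must establish (\ref{block}). A real block diagonal congruence does not affect the problem, so we may take $\Gamma_{AA}$ and $\Gamma_{BB}$ to be identities. Then $Z_{AB}=cU$ and $\Gamma_{AB}=c\,(U+\bar U)/2$, with $U$ a contraction. Embed $U$ as a corner of a unitary matrix $\tilde U$ \cite{Halmos}, and set
\[
V=\begin{pmatrix}0&\tilde U\\ \tilde U^\top&0\end{pmatrix}\ ,\qquad
\tilde\Gamma={\bf 1}+\frac c2\,(V+V^\dagger)\ .
\]
Since $V$ is unitary, $\tilde\Gamma$ is positive and commutes with $V$. Hence
\[
\begin{pmatrix}\tilde\Gamma&\tilde\Gamma V\\ V^\dagger\tilde\Gamma&\tilde\Gamma\end{pmatrix}\geq0\ ,\qquad
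\tilde\Gamma V=V+\frac c2\,({\bf 1}+V^2)\ .
\]
Delete the rows and columns added in the embedding. Then $\tilde\Gamma$ reduces to $\Gamma$. Since $V^2$ is block diagonal, $c\,\tilde\Gamma V$ reduces to a matrix of the form $Z-\Delta$. This is (\ref{block}), and (II) follows.

For two atoms, $\hat S^2=S^2+R^2J_{12}^2$. The conditions of \cite{BF,BFM} are thus exact, including the marginal case.

We shall need (II) in another form. Let $s$ be the diagonal matrix equal to $+1$ on $A$ and $-1$ on $B$. Then $T\geq T_{A|B}$ is equivalent to
\begin{equation}
\Gamma-\theta^2\,s\Gamma s+i\theta\,[s,J]\geq0\ ,
\label{cut}
\end{equation}
because this matrix, divided by $1+\theta^2$, has diagonal blocks $c\,\Gamma_{AA}$, $c\,\Gamma_{BB}$ and off-diagonal block $Z_{AB}$. For $s=\pm{\bf 1}$, (\ref{cut}) holds trivially.

\section{Bound Entanglement}

Let $T_\cut$ be the largest of the thresholds $T_{A|B}$ over all cuts; clearly $T_\cut\leq T_\sep$. For
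\begin{equation}
T_\cut\leq T<T_\sep
\label{window}
\end{equation}
the bath can create entanglement. Yet every fully separable initial state remains separable across every cut, at all times. No pure entangled state can be distilled from any number of copies, even if the parties join into two groups. Gaussian states with this property were described in \cite{GKLC}.

The range (\ref{window}) is not empty already for three atoms on an equilateral triangle. Put $S=\Gamma_{12}$ and $\delta=Z_{12}\neq0$. By convexity and permutation symmetry, $\Delta$ in (\ref{SP}) can be taken to be a multiple of the identity. The eigenvalues of $\Gamma$ are $1+2S$ and $1-S$, so
\begin{equation}
S_{1|2|3}=\min_{u\in\mathbb{C}}\ \max\bigg\{\frac{|2\delta-u|}{1+2S},\ \frac{|\delta+u|}{1-S}\bigg\}
=\frac{3|\delta|}{2+S}\ ,\qquad \hat S=|\delta|\sqrt{\frac{2}{1+S}}\ .
\label{triangle}
\end{equation}
The first quantity is strictly larger, because $9(1+S)-2(2+S)^2=(1-S)(1+2S)>0$.

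The effect occurs in the model of \cite{BF} itself, with its collective dephasing and without ancillas, whenever $S<0$. Take the admissible family
\[
z_j=1\ ,\qquad z_j=i\cos(2\pi j/3)\ ,\qquad z_j=i\sin(2\pi j/3)\ .
\]
The imaginary parts are annihilated by $\Lambda$. Hence (\ref{rate}) is a positive multiple of $(1+2S)-\theta^2(1-S)$, which is negative for all $T<T_\sep$. For $\omega\ell=3\pi/2$, (\ref{triangle}) gives $T_\cut\simeq0.286\,\omega$ and $T_\sep\simeq0.295\,\omega$, whereas (\ref{old}) guarantees entanglement only below $0.224\,\omega$.

One might expect the range (\ref{window}) to become arbitrarily wide as atoms are added. It does not.

\begin{quote}
{\bf (III)} {\it For every $N$, $\Gamma$ and $J$,}
\begin{equation}
T_\sep\leq2\,T_\cut\ ,\qquad\hbox{\it and}\qquad T_\sep\leq\frac{\pi}{2}\,T_\cut\quad\hbox{\it if}\ J=0\ .
\label{main}
\end{equation}
{\it In the class of generators (\ref{L}), neither constant can be lowered.}
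\end{quote}

The idea is to convert the optimal witness into a random cut, by Gaussian rounding as in the proofs of Grothendieck type inequalities \cite{Nes,AN}. Introduce the real quadratic form
\[
q_\theta(x,y)=x^\top\Gamma x-\theta^2\,y^\top\Gamma y+2\theta\,x^\top Jy\ .
\]
For $z=x+iy$ one has $c\,z^\dagger\Gamma z+\re z^\dagger Z\bar z=(1+c)\,q_\theta(x,y)$. Evaluated on the vector $x+ix'$, condition (\ref{cut}) becomes
\begin{equation}
q_\theta(x,sx')+q_\theta(x',-sx)\geq0\ .
\label{cutq}
\end{equation}

We may assume $T_\sep>0$. Fix $\theta<1$ at its value for $T=T_\sep$, where $S_{\cal P}=c$ for the partition into single atoms. Write an optimal diagonal $\Delta$ as $(1+c)(D+iD')$, with $D,D'$ real. The norm bound gives $c\,z^\dagger\Gamma z+\re z^\dagger(Z-\Delta)\bar z\geq0$ for all $z$, that is
\begin{equation}
M=\begin{pmatrix}\Gamma-D&\theta J-D'\\ \theta J-D'&D-\theta^2\Gamma\end{pmatrix}\geq0\ .
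\label{M}
\end{equation}
In particular $\Gamma\geq D>0$.

Let $x+iy$ now be a combination of the vectors in (\ref{dual}), with independent standard real Gaussian coefficients. Admissibility says that, for each $j$, the variables $x_j$ and $y_j$ are independent and have the same variance $d_j$. The average of the form $M$ on $(x,y)$ is therefore $\E\,q_\theta(x,y)$, which is nonpositive by (\ref{dual}). Thus $M$ annihilates $(x,y)$ almost surely. Put
\[
m=\sum_jD_{jj}\,d_j>0\ ,\qquad h=-\theta\,\E[x^\top Jy]\ .
\]
Multiplying the two block rows of this null vector equation by $x^\top$ and $y^\top$, and averaging, gives
\begin{equation}
\E[x^\top\Gamma x]=m+h\ ,\qquad \theta^2\,\E[y^\top\Gamma y]=m-h\ .
\label{slack}
\end{equation}
Since $\Gamma\geq D$, the second relation implies $h\leq(1-\theta^2)\,m$.

Suppose that $v$ is a random vector with $\E v_j^2=d_j$, of the form $v=\mu y+r$, with $r$ uncorrelated with $x$ and $y$. Then $\E[r^\top\Gamma r]\geq\E[r^\top Dr]=(1-\mu^2)\,m$. For any $\theta'>0$, with $k=\mu\theta'/\theta$, (\ref{slack}) yields
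\begin{equation}
\E\,q_{\theta'}(x,v)\leq(1-k^2)\,m+(1-k)^2\,h-\theta'^2(1-\mu^2)\,m\ .
\label{key}
\end{equation}
We use this with two choices of $v$. In both, indices with $d_j=0$ contribute nothing and can be given either sign.

For general $J$, take an independent copy $(x',y')$ of $(x,y)$ and set
\[
s_j={\rm sign}\,(x'_jy_j-x_jy'_j)\ ,\qquad v=sx'\ .
\]
The variable $v_j$ is unchanged by reversing the signs of $(x_j,x_j')$, or those of $(x_j,y_j')$. It is therefore uncorrelated with $x_j$, $x_j'$ and $y_j'$. Exchanging the two copies shows that
\[
\E[v_jy_j]=\tfrac12\,\E|x'_jy_j-x_jy'_j|=d_j/2\ ,
\]
since a $2\times2$ standard Gaussian determinant has mean modulus one. Every other component of $x$ or $y$ is a linear combination of these four variables, plus a variable independent of them. So $v$ has the required form, with $\mu=1/2$.

Choose $\theta'=2\theta/(1+\theta^2)$, which corresponds to the temperature $T_\sep/2$. Then $k=1/(1+\theta^2)$, and (\ref{key}) becomes
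\[
\E\,q_{\theta'}(x,sx')\leq\theta^2k^2\big[\theta^2h-(1-\theta^2)\,m\big]\leq-\theta^2k^2(1-\theta^2)^2\,m<0\ .
\]
By the exchange symmetry, $q_{\theta'}(x',-sx)$ has the same average. Some cut thus violates (\ref{cutq}) at temperature $T_\sep/2$, which proves the first bound.

For $J=0$ we have $h=0$, and (\ref{cut}) states that $q_\theta(x,sx)\geq0$ for all $x$. Take $s_j={\rm sign}\,(x_jy_j)$ and $v=sx$, so that $v_j=|x_j|\,{\rm sign}\,y_j$. This is even in $x_j$, and $\E[v_jy_j]=2d_j/\pi$; hence $\mu=2/\pi$. If $\theta'$ corresponds to $T_\cut$, the left side of (\ref{key}) is nonnegative. This gives $\theta'^{-2}-1\geq\mu^2(\theta^{-2}-1)$, that is
\[
\sinh\frac{\omega}{4T_\cut}\leq\frac\pi2\,\sinh\frac{\omega}{4T_\sep}\leq\sinh\Big(\frac\pi2\,\frac{\omega}{4T_\sep}\Big)\ ,
\]
and the second bound follows.

It remains to show that the constants are optimal. Let $(e,e')$ be a uniformly distributed orthonormal pair in $\mathbb{R}^n$. As $n\to\infty$, the components of $\sqrt n\,e$ and $\sqrt n\,e'$ in any fixed plane tend to four independent standard Gaussians, with convergent moments. Given $\epsilon>0$, for large $n$ and all unit vectors $p,p'$ we therefore have
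\begin{equation}
n\,\E\big|(e\cdot p)(e'\cdot p')\big|<\frac2\pi+\epsilon\ ,\qquad
n\,\E\big|(e\cdot p)(e'\cdot p')-(e\cdot p')(e'\cdot p)\big|<1+\epsilon\ .
\label{sphere}
\end{equation}
Draw many independent Haar distributed orthogonal matrices. From each, list all ordered pairs of distinct columns, with all choices of sign. By the law of large numbers, which is uniform in $p,p'$ because the functions are Lipschitz, we obtain a finite list $(e_j,e_j')$, $j=1,\ldots,N$, whose averages still obey (\ref{sphere}).

Define maps $I_1,I_2:\mathbb{R}^n\to\mathbb{R}^N$ by
\[
(I_1p)_j=\sqrt{n/N}\ e_j\cdot p\ ,\qquad (I_2p)_j=\sqrt{n/N}\ e'_j\cdot p\ .
\]
They are isometries with orthogonal ranges, and the projectors $\Pi_a=I_aI_a^\top$ have constant diagonal. For every sign matrix $s$, (\ref{sphere}) shows that $C_s=I_1^\top sI_2$ satisfies
\[
\|C_s\|\leq\frac2\pi+\epsilon\ ,\qquad \|C_s-C_s^\top\|\leq1+\epsilon\ .
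\]
As $p$ runs over an orthonormal basis, the vectors $z=I_1p-iI_2p$ form an admissible family, because $e_j$ and $e_j'$ are orthonormal. By (\ref{rate}) and (I), $T<T_\sep$ whenever $\sum_zq_\theta<0$ for this family. Denote by $\theta_\sep$ and $\theta_\cut$ the values of $\theta$ at the two thresholds, and let $L$ be large.

First take $J=0$ and $\Gamma={\bf 1}+(L^{-2}-1)\Pi_1+(L^2-1)\Pi_2$. Then $\sum_zq_\theta=n(L^{-2}-\theta^2L^2)$, so $\theta_\sep\leq L^{-2}$. On the other hand, (\ref{cut}) reads $\theta\,\|\Gamma^{1/2}s\,\Gamma^{-1/2}\|\leq1$, and this norm is at most $L^2\|C_s\|+2L+1$. Hence $\theta_\cut/\theta_\sep\geq(2/\pi+\epsilon)^{-1}-o(1)$.

Next take $\Gamma={\bf 1}+(L^{-2}-1)\Pi_1$ and $J=I_1I_2^\top+I_2I_1^\top$, which has zero diagonal. Now $\sum_zq_\theta=n(L^{-2}-\theta^2-2\theta)$, so $\theta_\sep\leq L^{-2}/2$. For $\theta=\tau L^{-2}$, multiplying the matrix in (\ref{cut}) on both sides by $\Gamma^{-1/2}$ gives
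\[
{\bf 1}+i\tau\,I_1\big(C_s-C_s^\top\big)I_1^\top+O(1/L)\ .
\]
For fixed $\tau<1/(1+\epsilon)$ and large $L$, this is positive for every $s$. Hence $\theta_\cut/\theta_\sep\geq2/(1+\epsilon)-o(1)$.

Since $T_\sep/T_\cut={\rm artanh}\,\theta_\cut/{\rm artanh}\,\theta_\sep\geq\theta_\cut/\theta_\sep$, the proof of (III) is complete. In both examples a common rescaling of $\Gamma$ and $J$ makes $\Gamma_{jj}=1$. They describe engineered reservoirs; we do not know whether the constants can be approached with the free field matrices (\ref{Gamma}).

For $J=0$ the threshold also has a simple meaning. By (\ref{SP}), $T\geq T_\sep$ exactly when $\theta^2\Gamma\leq D\leq\Gamma$ for some real diagonal $D$. Thus
\begin{equation}
\coth^2\frac{\omega}{4T_\sep}=\kappa\ ,
\label{kappa}
\end{equation}
where $\kappa$ is the smallest condition number of $\Gamma$ attainable by diagonal rescaling \cite{FS}. The comparison of this optimum with conjugation by diagonal unitaries, which (III) involves when $J=0$, is a matrix problem that goes back to \cite{MS}.

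\section{Large Arrays}

We now return to the scalar fields and ask how the threshold depends on the arrangement of many atoms. Averaging (\ref{cut}) over all sign matrices gives $\Gamma\geq\theta^2\,{\bf 1}$. So, for any $J$ and $\Lambda$,
\begin{equation}
T_\cut\geq\frac{\omega}{4\,{\rm artanh}\sqrt{\lambda_{\min}}}\ ,
\label{sub}
\end{equation}
where $\lambda_{\min}$, the least eigenvalue of $\Gamma$, is the decay rate of the most subradiant mode.

Consider first a chain of spacing $\ell$, with $J=0$ as in \cite{BF}. If $\omega\ell/\pi$ is an integer, $\Gamma={\bf 1}$ and no entanglement is created. Otherwise, let $\nu$ be the integer part of $\omega\ell/\pi$. The identity
\[
\Gamma_{jk}=\frac1{2\omega\ell}\int_{-\omega\ell}^{\omega\ell}du\ e^{iu(j-k)}
\]
shows that $\Gamma$ is a Toeplitz matrix. Its symbol $f(u)$ equals $\pi(\nu+1)/\omega\ell$ on a proper arc of the circle, and $\pi\nu/\omega\ell$ elsewhere. For $\nu\geq1$, it follows that $\kappa\leq(\nu+1)/\nu$ for every $N$.

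Conversely, if (\ref{cut}) holds for all $N$ with $s_j=(-1)^j$, then $f(u)\geq\theta^2f(u+\pi)$ almost everywhere. A proper arc is not invariant under a half turn, so $\theta^2\leq\nu/(\nu+1)$. A violation at one length persists at all greater lengths. Together with (\ref{kappa}), this gives
\begin{equation}
\lim_{N\to\infty}T_\cut=\lim_{N\to\infty}T_\sep=\frac{\omega}{4\,{\rm arsinh}\sqrt\nu}\ .
\label{stairs}
\end{equation}
The threshold of a long chain is a staircase: it depends only on the number of whole half wavelengths that fit between neighbours.

For $\nu=0$ the limit is infinite, and the divergence is exponential. The vector $y_j=(-1)^j\binom{N-1}{j}$, $j=0,\ldots,N-1$, satisfies
\[
y^\top\Gamma y\leq\big(2\sin(\omega\ell/2)\big)^{2N-2}\ ,\qquad |y|^2\geq\frac{4^{N-1}}{2N-1}\ .
\]
Therefore $\lambda_{\min}\leq(2N-1)\sin^{2N-2}(\omega\ell/2)$, and (\ref{sub}) applies.

In three dimensions, no spacing keeps the threshold finite. Let the atoms lie anywhere in a ball of radius $r$ about the origin, and let $n$ be the largest integer with $n^2<N$. Polynomials of degree less than $n$ span a space of dimension $n^2$ on the sphere. There is thus a unit vector $y\in\mathbb{C}^N$ for which the first $n$ terms in the expansion of $\sum_jy_je^{i\omega\hat k\cdot\vec r_j}$ in powers of $\omega$ vanish for all $\hat k$. Bounding the remainder in (\ref{Gamma}) gives
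\[
\sqrt{\lambda_{\min}}\leq\sqrt N\ \frac{(\omega r)^n}{n!}\ .
\]
At any fixed density $r=O(N^{1/3})$, and (\ref{sub}) yields
\begin{equation}
\ln\frac{T_\cut}{\omega}\geq\Big(\frac16-o(1)\Big)\sqrt N\,\ln N\ .
\end{equation}

These statements concern the weak coupling limit taken at fixed $N$. They decide whether entanglement appears, and give no lower bound on its amount or lifetime. In that sense the two control parameters of \cite{BF} behave differently for many atoms than for two. A pair is entangled at every temperature only if the atoms coincide, whereas at any given temperature the field can entangle a sufficiently large cloud, however dilute.

\end{document}
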